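\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dinf}{\mathrm{d}_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Sample-Optimal Estimation with Pure Differential Privacy\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimating the mean of a $d$-dimensional distribution under pure differential privacy takes $\tO(d)$ samples. The known efficient algorithms with this sample complexity draw from a log-concave or quasi-concave density to within a small infinity-distance, by running a Markov chain that solves a semidefinite program at every step. The known fast algorithms need $d^{3/2}$ samples. We remove this tradeoff. We give pure $\eps$-differentially private estimators for the mean of a Gaussian, and of any distribution with bounded covariance, whose sample complexity $n$ is optimal up to logarithmic factors and whose expected running time on every input is $O(nd^{\omega-1})$, the cost of forming the sample covariance matrix. We obtain analogous results for learning an arbitrary Gaussian, for regression, and for principal component analysis. The main ingredient is a version of the Gaussian mechanism that satisfies pure privacy. It samples from a log-concave density that we design so that, on any dataset passing a spectral test, a single round of rejection sampling almost always returns an exact sample. We also prove that every pure private mean estimator with this sample complexity needs $\widetilde\Omega(d)$ matrix-vector products with the data, whereas under approximate privacy one product is enough.
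\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The problem of private mean estimation is to approximate the mean of a distribution on $\R^d$ from $n$ independent samples, while revealing little about any one of them. An algorithm is \emph{pure $\eps$-differentially private} ($\eps$-DP) if its output distributions $\nu,\nu'$ on any two datasets that differ in one record are close in infinity-distance:
$$\dinf(\nu,\nu'):=\sup_{E}\left|\log\frac{\nu(E)}{\nu'(E)}\right|\le\eps .$$
This must hold for all datasets, whereas accuracy is required only for data drawn from the model. Mean estimation is the basic subroutine of private statistics: covariance estimation, regression and principal component analysis all reduce to it.

Under the weaker notion of $(\eps,\delta)$-DP the problem has a simple solution. One clips the samples to a ball of radius about $\sqrt d$, averages them and adds Gaussian noise. For constant accuracy and privacy this takes $\tO(d)$ samples and linear time \cite{KLSU19,KSU20,BDKU20}. However, two shifted Gaussians are at infinite infinity-distance. Replacing the Gaussian noise with Laplace noise restores pure privacy but raises the number of samples to $d^{3/2}$.

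Optimal accuracy under pure privacy is usually obtained from the exponential mechanism \cite{MT07}, which draws from a density $\pi\propto e^{-f}$ that depends on the data. This is the reason for studying log-concave sampling with infinity-distance guarantees \cite{HT10,BST14,LMV21,MV22}, and in these applications the sampler dominates the running time. We ask how much of this cost is inherent to pure privacy.

{\bf Related works.}
One line of work speeds up general-purpose samplers. Grid walks were used in \cite{HT10,BST14}. Mangoubi and Vishnoi \cite{MV22} showed how to convert a continuous sample with exponentially small total variation (TV) error into a sample with small infinity-distance error, and Kook and Vempala \cite{KV25} obtained infinity-distance guarantees for general log-concave densities. All of these evaluate $f$ a number of times that is polynomial in $d$. A related conversion \cite{LWMW25} turns an $(\eps,\delta)$-DP algorithm into a pure one. It needs $\delta=e^{-\Omega(d)}$, and for the Gaussian mechanism this again leads to $d^{3/2}$ samples.

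Another line of work designs the function $f$. Sample-optimal pure private estimators were first obtained in exponential time \cite{BKSW19,KSU20}. Hopkins, Kamath and Majid \cite{HKM22} gave the first polynomial-time algorithm, for distributions with bounded covariance. Hopkins, Kamath, Majid and Narayanan \cite{HKMN23} did the same for the mean and covariance of a Gaussian, by a reduction from robust estimation (see also \cite{AUZ23}), and \cite{ABMT25} treated regression. In these algorithms each evaluation of $f$ is a sum-of-squares semidefinite program, and $f$ is passed to a general-purpose sampler, so the running time is a large polynomial. Recent work on pure private optimization with heavy tails \cite{Low26} also aims at polynomial time. Fast sample-efficient algorithms, such as \cite{BHS23,LKJO22}, satisfy only $(\eps,\delta)$-DP.

{\bf Our contributions.}
We design the density and its sampler together. Our main result (Theorem \ref{thm:main}) attains the sample complexities of \cite{HKM22,HKMN23}, up to logarithmic factors, in the time needed to form a covariance matrix. It rests on a pure private version of the Gaussian mechanism (Algorithm \ref{alg:main} and Theorem \ref{thm:mech}). We complement it with a lower bound (Theorem \ref{thm:lower}) that separates pure from approximate privacy by a factor of $\widetilde\Omega(d)$ in the number of matrix-vector products. As applications we obtain fast pure private algorithms for regression (Corollary \ref{cor:reg}) and principal component analysis (Corollary \ref{cor:pca}).

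\section{Results}

Let $\omega>2$ be any exponent such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations. We count operations on real numbers. Evaluating $\exp$, $\log$ or a square root, and drawing a uniform or Gaussian number, each count as one operation. The notation $\tO$ hides powers of $\log\frac{nd}{\alpha\eps\delta}$, where $\alpha$ is the accuracy and $\delta$ the failure probability. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

\begin{theorem}[Main result]\label{thm:main}
Let $\eps\in(0,1]$, $\alpha,\delta\in(0,\frac14]$ and $R,\kappa\ge2$. For each of the following tasks there is a pure $\eps$-DP algorithm that succeeds with probability at least $1-\delta$, given $n$ independent samples from a distribution on $\R^d$ whose mean satisfies $\|\mu\|\le R$.
\begin{enumerate}
\item[(a)] For any distribution with covariance $\Sigma\preceq I$, output $\hat\mu$ with $\|\hat\mu-\mu\|\le\alpha$, where
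$$n=\tO\Big(\frac{d}{\alpha^2\eps}+\frac{d\log R}{\eps}\Big).$$
\item[(b)] For $N(\mu,I)$, output $\hat\mu$ with $\|\hat\mu-\mu\|\le\alpha$, where
$$n=\tO\Big(\frac{d}{\alpha^2}+\frac{d}{\alpha\eps}+\frac{d\log R}{\eps}\Big).$$
\item[(c)] For $N(\mu,\Sigma)$ with $I\preceq\Sigma\preceq\kappa I$, output a Gaussian within TV distance $\alpha$, where
$$n=\tO\Big(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\eps}+\frac{d^2\log\kappa}{\eps}+\frac{d\log R}{\eps}\Big).$$
\end{enumerate}
On every input, the expected number of operations is $O(nd^{\omega-1})$ in (a) and (b), and $O(nd^{2\omega-2})$ in (c).
\end{theorem}

\noindent
All three sample bounds are optimal up to logarithmic factors; see \cite{KSU20,HKM22,HKMN23} for the lower bounds. To the best of our knowledge, every previous polynomial-time algorithm attaining one of them solves polynomially many semidefinite programs. For constant $\alpha,\eps,R$, parts (a) and (b) run in time $\tO(d^\omega)$. Unlike the bounds of \cite{HKM22,HKMN23}, ours depend on $\log\frac1\delta$ multiplicatively, so they match those bounds when $\delta$ is at least inverse quasi-polynomial.

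Theorem \ref{thm:main} follows from the next statement, which makes no distributional assumption. For a dataset $x=(x_1,\dots,x_n)$ of vectors in $\R^d$, write
$$s=\sum_{i=1}^n x_i,\qquad A=\sum_{i=1}^n x_ix_i^\top .$$

\begin{theorem}[Main technical contribution: a pure private Gaussian mechanism]\label{thm:mech}
Let $B>0$, $\lambda\ge0$, $\eps\in(0,1]$ and $\delta\in(0,\frac12]$. On datasets of $n$ vectors of norm at most $B$, Algorithm \ref{alg:main} has the following properties.
\begin{enumerate}
\item It is pure $\eps$-DP.
\item On every dataset, it takes $O((n+d)d^{\omega-1})$ operations in expectation.
\item If $A\preceq\lambda I$, its output $y$ can be coupled with a Gaussian vector
$$g\sim N\Big(0,\ \sigma^2I+\frac{13}{2\eps}(\lambda I-A)\Big),\qquad \sigma^2=O\Big(\frac{B^2}{\eps^2}\log\frac{2nd}{\eps\delta}\Big),$$
so that $\|y-(s+g)\|\le\delta B$ with probability at least $1-\delta$.
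\end{enumerate}
\end{theorem}

\noindent
The term $\sigma^2I$ is, up to the argument of the logarithm, the noise of the usual $(\eps,\delta)$-DP Gaussian mechanism. The only further price of pure privacy is a variance proportional to the gap between the public bound $\lambda I$ and the actual second moment $A$. For distributions with bounded covariance this gap is $O(n)$, which gives Theorem \ref{thm:main}(a). For Gaussians it can be made $O(\alpha n)$, which gives (b) and (c). The condition $A\preceq\lambda I$ is needed only for accuracy.

We state the algorithm for $B=1$; the general case follows by scaling. It uses the function
\begin{equation}\label{eq:chi}
\chi(t)=\frac1\beta\log\Big(1+e^{\beta(t^2+2t-3)}\Big),
\end{equation}
which is smooth, convex, and exponentially small in $\beta$ near $t=0$.

\medskip
\begin{algorithm}[H]
\caption{Pure private Gaussian mechanism}\label{alg:main}
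\KwIn{Vectors $x_1,\dots,x_n\in\R^d$ of norm at most $1$, and $\lambda\ge0$.}
\KwOut{A point $y\in\R^d$, or $\perp$.}
\textbf{Hyperparameters:} $\eta,\beta,\gamma>0$ and a cube $K$ (set in Section \ref{sec:proofs})\;
Draw $\xi$ with density $\frac\eta2e^{-\eta|\xi|}$. Unless $A\prec(\lambda+\gamma+\xi)I$, output $\perp$ and halt\label{line:gate}\;
Unless $A\prec(\lambda+2\gamma)I$, output a point from the sampler of Lemma \ref{lem:slow} and halt\label{line:slow}\;
Set $Q\leftarrow(\lambda+3\gamma)I-A$\;
\While{no point has been output}{
Draw $v\sim N(0,\frac1{2\eta}Q^{-1})$ and set $t_i\leftarrow\ip{v}{x_i}$ for all $i$\;
Set $y\leftarrow s-Qv-\frac12\sum_i\chi'(t_i)x_i$\;
Set $J\leftarrow\exp\big(-\eta\sum_i(t_i\chi'(t_i)-\chi(t_i))\big)\cdot\det\big(Q+\frac12\sum_i\chi''(t_i)x_ix_i^\top\big)/\det Q$\;
If $y\in K$, output $y$ with probability $J\exp(-ne^{-\beta})$\;
}
\end{algorithm}

\begin{remark}[Linear time for large $n$]
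In Theorem \ref{thm:main}(a) one can run the algorithm with privacy parameter $1$ on a uniformly random subset of $\lfloor\eps n/2\rfloor$ records. This is $\eps$-DP by amplification by subsampling \cite{KLNRS11}. Every call to Algorithm \ref{alg:main} in our proof then involves $\tO(d)$ vectors, and the expected running time becomes $O(nd)+\tO(d^\omega\log R)$.
\end{remark}

It is natural to ask whether the matrix $A$ has to be formed at all. Nearly linear-time estimators, such as the robust estimator of \cite{DHL19}, avoid this by multiplying the data matrix with polylogarithmically many vectors. Under pure privacy this is impossible. In the next theorem the algorithm accesses the matrix $X\in\R^{n\times d}$, whose rows are the records, through adaptively chosen products $Xz$ or $X^\top h$. All other computation is free.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d\ge5$, $\alpha,\eps\in(0,1]$ and $d/\eps\le n\le\min\{d^{3/2}/(\alpha\eps),e^d\}$. Consider an algorithm that is $\eps$-DP on matrices whose rows have norm at most $500\sqrt d$. Suppose that whenever the rows are independent samples from $N(\mu,I)$ with $\|\mu\|\le200\alpha$, it makes at most $q$ products in expectation and outputs a point within distance $\alpha$ of $\mu$ with probability at least $0.9$. Then
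$$q=\Omega\left(\frac{d}{\log n+\alpha^2\eps n/d}\right).$$
\end{theorem}

\noindent
For $n=\tO(d/(\alpha^2\eps))$ this is $\widetilde\Omega(d)$, and $d$ products reveal the entire matrix. Under $(\eps,\delta)$-DP the single product $X^\top\one$, followed by Gaussian noise, solves the same task with $\tO(d/\alpha^2+d/(\alpha\eps))$ samples.

\paragraph{Applications to differentially private optimization.}
Gradients are means, so Theorem \ref{thm:mech} can be used inside iterative methods. Our first example is least squares.

\begin{corollary}[Differentially private regression]\label{cor:reg}
Suppose each record is a pair $(X,Y)$ with $X\sim N(0,I_d)$ and $Y=\ip{\theta}{X}+\zeta$, where $\zeta\sim N(0,1)$ is independent of $X$ and $\|\theta\|\le R$. There is a pure $\eps$-DP algorithm that outputs $\hat\theta$ with $\|\hat\theta-\theta\|\le\alpha$ with probability at least $1-\delta$. It uses $n=\tO(\frac d{\alpha^2}+\frac d{\alpha\eps}+\frac{d\log R}\eps)$ records and $O(nd^{\omega-1})$ expected operations.
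\end{corollary}

Our second example is low-rank approximation. The pure private algorithms of \cite{LMV21,MV22} are accurate on worst-case data. For Gaussian data with a well-conditioned covariance, however, their guarantee starts at $n=\Omega(d^2/\eps)$, even for rank one.

\begin{corollary}[Differentially private principal component analysis]\label{cor:pca}
Suppose the records are drawn from $N(0,\Sigma)$ with $\Sigma\preceq I$. Let $k\le d/2$, let the columns of $U\in\R^{d\times k}$ be the top $k$ eigenvectors of $\Sigma$, and let $\Delta>0$ be a known lower bound on the gap between its $k$-th and $(k+1)$-st eigenvalues. There is a pure $\eps$-DP algorithm that outputs a projection $P$ of rank $2k$ with $\|(I-P)U\|\le\alpha$, with probability at least $0.9-e^{-\Omega(d)}$. It uses $n=\tO(\frac{dk}{\alpha^2\Delta^3\eps})$ records and $O(n(dk)^{\omega-1})$ expected operations.
\end{corollary}

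\section{Proof overviews}

\subsection{Making the Gaussian mechanism pure; overview of Theorem \ref{thm:mech}}

{\bf Why the Gaussian mechanism is not pure.}
Up to a scale factor, its negative log-density at $y$ is
$$\frac{\|y-s\|^2}{\Lambda}=\max_v\Big\{\sum_i2\ip{v}{x_i}-\Lambda\|v\|^2-2\ip{v}{y}\Big\},$$
where $\Lambda$ sets the variance. Record $i$ enters through $2t_i$, with $t_i=\ip{v}{x_i}$, and the maximizer $v$ is proportional to the noise. Typically $|t_i|\approx\|v\|\|x_i\|/\sqrt d$. Pure privacy must also cover the outputs for which the noise is parallel to $x_i$, and this is where the factor $\sqrt d$ is lost.

\smallskip\noindent{\em Deleting records.}
A first attempt is to give each record a weight $w_i\in[0,1]$, charge a fixed price for deleted weight, and minimize over $w$. This caps the influence of a record with large positive $t_i$. A record with very negative $t_i$ is never deleted, so its influence remains unbounded.

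\smallskip\noindent{\em Completing the square.}
We let the covariance of the noise depend on the data, replacing $\Lambda I$ with $\Lambda I-\sum_iw_ix_ix_i^\top$. Record $i$ now enters through
$$2t_i+t_i^2=(1+t_i)^2-1\ge-1 .$$
Its influence is thus bounded below by the square and bounded above by deletion. The covariance must remain positive definite, which is a convex constraint on $w$ that survives deletions. The result is a log-concave density with bounded sensitivity on all datasets (Lemma \ref{lem:sens}). Weights with a spectral constraint come from robust statistics \cite{DKKLMS16}, and were used for privacy in \cite{HKMN23,BHS23}. The quadratic correction is reminiscent of Catoni's influence function \cite{Cat12}.

\smallskip\noindent{\bf Sampling without a Markov chain.}
If $A$ is small, the spectral constraint is inactive and the minimization over $w$ separates across records. As in the analysis of objective perturbation \cite{CMS11}, we change variables from $y$ to the maximizer $v$. The law of $v$ is a Gaussian multiplied by the factor $J$ of Algorithm \ref{alg:main}. The exponential part of $J$ decreases the density, but the Jacobian increases it, possibly by a factor exponential in $d$. We therefore add a small entropy term to the price of deletion. This gives $\chi$ an exponential profile, for which the decrease outweighs the increase record by record (Lemma \ref{lem:chi}). Hence $J\le1+o(1)$ everywhere and $J=1-o(1)$ typically, which is what rejection sampling needs (Lemma \ref{lem:fast}).

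\smallskip\noindent{\em Datasets with a large second moment.}
We test the top eigenvalue of $A$ privately, as in propose-test-release \cite{DL09}. Under pure privacy we cannot ignore the event that a bad dataset passes the test. On that event we sample from the same log-concave density with a Markov chain (Lemma \ref{lem:slow}). This takes polynomial time, and happens so rarely that it adds $O(1)$ to the expected cost.

\subsection{From the mechanism to estimators; overview of Theorem \ref{thm:main}}

We shrink a confidence region in rounds, as in \cite{KLSU19,BDKU20}. Suppose the mean is within distance $r$ of a known center, and subtract this center from the records. If $r\ge1$, their second moment is $O(r^2)I$, and $\tO(d/\eps)$ records suffice to halve $r$. If $r\le1$ and the data are Gaussian, their second moment is known up to a factor $1\pm O(r)$. The gap $\lambda I-A$ is then $O(rn)$, the noise in the average has norm $\tO(\sqrt{rd/(\eps n)})$, and $\tO(d/r^2+d/(r\eps))$ records suffice to halve $r$. A covariance matrix is a mean in dimension $d(d+1)/2$, and is treated in the same way.

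\section{Challenges in obtaining pure privacy from matrix-vector products}\label{sec:lower}

One might replace the spectral tests in Algorithm \ref{alg:main} with a few steps of the power method. This misses a large eigenvalue when the starting vector is nearly orthogonal to the top eigenvector, an event of small but not exponentially small probability. We show that this obstacle applies to every algorithm. Pure privacy forces an estimator to detect a planted rank-one matrix with probability $1-e^{-\Omega(d)}$, while $q$ products miss it with probability $e^{-\tO(q)}$. The first step is a packing argument in the style of \cite{HT10}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\tau^2=2500\alpha^2/d$ and $p=d/(\eps n)\le1$. Draw independently a matrix $G\in\R^{n\times d}$ of standard Gaussians, vectors $\mu,u\sim N(0,\tau^2I_d)$, and bits $\xi_1,\dots,\xi_n\sim\mathrm{Bernoulli}(p)$. Put $b_i=1-\xi_i/p$, so that $\E b_i=0$ and $\E b_i^2\le1/p$. Let $\PP_0$ and $\PP_1$ describe runs of the algorithm on
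$$X_0=G+\one\mu^\top\qquad\text{and}\qquad X_1=G+\one\mu^\top+bu^\top ,$$
respectively. Let $E$ be the event that the algorithm makes at most $N=\lfloor4q\rfloor$ products and outputs a point within distance $\alpha$ of $\mu$. A standard Gaussian vector in $\R^d$ has norm above $4\sqrt d$ with probability at most $e^{-9d/2}$. By the hypotheses and Markov's inequality,
$$\PP_0(E)\ge(1-e^{-9d/2})(0.9-0.25)\ge\tfrac12 .$$

\paragraph{Privacy bounds $\PP_1(E)$ from above.}
The matrix $Y=G+\one(\mu+u)^\top$ differs from $X_1$ only in the rows with $\xi_i=1$. Given $G$ and $\mu+u$, the vector $\mu$ is Gaussian with covariance $\frac{\tau^2}2I$. A ball of radius $\alpha$ has volume at most $(2\pi e\alpha^2/d)^{d/2}$. Hence the output on $Y$ is within distance $\alpha$ of $\mu$ with probability at most
$$(2\pi e\alpha^2/d)^{d/2}(\pi\tau^2)^{-d/2}=(2e/2500)^{d/2}\le e^{-3d}.$$
Except with probability $(n+2)e^{-9d/2}\le e^{-d}$, all rows of $G$ have norm at most $4\sqrt d$, and $\|\mu\|,\|u\|\le200\alpha$. In that case, since $|b_i|\le1/p\le\sqrt d/\alpha$, all rows of $Y$ and $X_1$ have norm at most $500\sqrt d$. Privacy then bounds the probability of any set of outputs on $X_1$ by $e^{\eps\sum_i\xi_i}$ times its probability on $Y$. The bits $\xi_i$ are independent of $(Y,\mu)$, and $\E e^{\eps\sum_i\xi_i}\le e^{2\eps pn}=e^{2d}$. Therefore
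\begin{equation}\label{eq:upper}
\PP_1(E)\le e^{2d}e^{-3d}+e^{-d}=2e^{-d}.
\end{equation}

\paragraph{A small number of products bounds $\PP_1(E)$ from below.}
Fix $\mu$ and the coins of the algorithm, and stop it if it attempts more than $N$ products. Let $H\subseteq\R^n$ and $V\subseteq\R^d$ be the spans of the vectors $h$ and $z$ that it has queried, with orthogonal projections $P_H$ and $P_V$. Let $\Pi$ be the orthogonal projection of $\R^{n\times d}$ onto $H\otimes\R^d+\R^n\otimes V$. Under $\PP_0$ the transcript determines $\Pi$ and $\Pi G$. By induction on the queries, conditionally on the transcript, $G-\Pi G$ is a standard Gaussian in the orthogonal complement.

For a fixed matrix $S$, the density of $G+S$ with respect to $G$ is $\exp(\ip{G}{S}-\frac12\|S\|_F^2)$. Taking its conditional expectation given the transcript, and then averaging over $S=bu^\top$, gives
$$\PP_1(E)=\E_0\Big[\one_E\cdot\E_{b,u}\exp\big(\ip{G}{\Pi S}-\tfrac12\|\Pi S\|_F^2\big)\Big]\ge\E_0\Big[\one_E\cdot\E_{b,u}\exp\big(-\tfrac12\|\Pi S\|_F^2\big)\Big].$$
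The inequality holds because $u$ is symmetric and $\cosh\ge1$.

We bound the inner expectation for fixed $H$ and $V$. We have
$$\|\Pi S\|_F^2\le\|P_Hb\|^2\|u\|^2+\|b\|^2\|P_Vu\|^2 .$$
By Markov's inequality, with probability at least $\frac12$ both $\|P_Hb\|^2\le4N/p$ and $\|b\|^2\le4n/p$. Computing the Gaussian integral over $u$, the inner expectation is at least
$$\frac12\Big(1+\frac{4N\tau^2}p\Big)^{-d/2}\Big(1+\frac{4n\tau^2}p\Big)^{-N/2}\ge\frac12\exp\Big(-5000N\frac{\alpha^2\eps n}d-\frac N2\log(1+10^4n^2)\Big).$$
Together with $\PP_0(E)\ge\frac12$ and \eqref{eq:upper}, this yields
$$N\Big(5000\frac{\alpha^2\eps n}{d}+\frac12\log(1+10^4n^2)\Big)\ge d-\log8\ge\frac d2 .\qedhere$$
\end{proof}

\section{Proofs of Theorem \ref{thm:mech} and Theorem \ref{thm:main}}\label{sec:proofs}

We first derive Theorem \ref{thm:mech} from three lemmas, which are proved in Sections \ref{sec:sens}--\ref{sec:slow}. Theorem \ref{thm:main} is proved in Section \ref{sec:mainproof}. The letters $C,C_0,C_1,C_2$ denote absolute constants, and $C$ may change from line to line.

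\paragraph{Setting the parameters.}
By scaling, assume $B=1$. For a sufficiently large $C_0$, set
$$\eta=\frac\eps{13},\qquad\beta=C_0\log\frac{2nd}{\eps\delta}\ge8,\qquad\gamma=\frac{5\beta}\eta,\qquad\Lambda=\lambda+3\gamma,$$
and let $K=[-\ell,\ell]^d$ with $\ell=n+1+\sqrt{\beta\Lambda/\eta}$.

\paragraph{The target distribution.}
For $w\in[0,1]^n$ put $s_w=\sum_iw_ix_i$ and $Q_w=\Lambda I-\sum_iw_ix_ix_i^\top$. The set
$$W_x=\{w\in[0,1]^n:\ Q_w\succeq\gamma I\}$$
is compact and convex, and it contains $0$. Let $h(a)=a\log a+(1-a)\log(1-a)$, which takes values in $[-\log2,0]$. Define
\begin{equation}\label{eq:f}
f_x(y)=\min_{w\in W_x}\Big\{(y-s_w)^\top Q_w^{-1}(y-s_w)+\sum_{i=1}^n\Big(3(1-w_i)+\frac{h(w_i)}\beta\Big)\Big\},
\end{equation}
and let $\pi_x$ be the distribution on $K$ with density proportional to $e^{-\eta f_x}$.

\subsection{Completing the proof of Theorem \ref{thm:mech}}

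\begin{proof}[Proof of Theorem \ref{thm:mech}]
\emph{Privacy.}
Replacing one record changes $\|A\|$ by at most $1$. The outcome of the test in Line \ref{line:gate} is a function of $\|A\|-\xi$, so it is $\eta$-DP. The rest of the algorithm does not use $\xi$. Let $\nu_x$ be the law of the output given that the test passes. By Lemmas \ref{lem:fast} and \ref{lem:slow}, $\dinf(\nu_x,\pi_x)\le\eta$ for every $x$. By Lemma \ref{lem:sens} and the triangle inequality, $\dinf(\nu_x,\nu_{x'})\le12\eta$ whenever $x$ and $x'$ differ in one record. The algorithm is therefore $13\eta$-DP, and $13\eta=\eps$.

\emph{Bounding the number of operations.}
A weighted sum of the matrices $x_ix_i^\top$ is the product of a $d\times n$ and an $n\times d$ matrix, and costs $O((n+d)d^{\omega-1})$ operations. Testing positive definiteness, and computing Cholesky factors and determinants, cost $O(d^\omega)$ by recursive block elimination. By Lemma \ref{lem:fast}, the loop runs $O(1)$ times in expectation.

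The sampler in Line \ref{line:slow} is called only if $\lambda+2\gamma\le\|A\|<\lambda+\gamma+\xi$. This forces $\lambda\le n$ and $\xi>\gamma$, and the latter has probability $\frac12e^{-5\beta}$. By Lemma \ref{lem:slow}, this line contributes at most $e^{-5\beta}(2nd\beta/\eps)^{C_1}$ expected operations, which is at most $1$ if $C_0$ is large enough.

\emph{Accuracy.}
Suppose $A\preceq\lambda I$. The algorithm reaches the loop unless $\xi\le-\gamma$. Let $g=-Qv$, where $v$ is the first proposal. Its covariance is
$$\frac{Q}{2\eta}=\frac{13}{2\eps}(\lambda I-A)+\frac{3\gamma}{2\eta}I,\qquad\text{and}\qquad\frac{3\gamma}{2\eta}=O(\beta/\eps^2).$$
By Lemma \ref{lem:fast}, the output is within $ne^{-\beta}\le\delta$ of $s+g$, except with probability $e^{-5\beta}+(3n+2d)e^{-\beta}\le\delta$.
\end{proof}

\subsection{Bounding the sensitivity}\label{sec:sens}

Define
$$\phi(a,t)=a(2t+t^2)+3(1-a)+\frac{h(a)}\beta,\qquad
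\Phi_x(y,w,v)=\sum_{i=1}^n\phi(w_i,\ip v{x_i})-\Lambda\|v\|^2-2\ip vy .$$
For $w\in W_x$ we have $(y-s_w)^\top Q_w^{-1}(y-s_w)=\max_v\{2\ip v{s_w-y}-v^\top Q_wv\}$. Expanding $s_w$ and $Q_w$ gives
\begin{equation}\label{eq:minmax}
f_x(y)=\min_{w\in W_x}\ \max_{v\in\R^d}\ \Phi_x(y,w,v).
\end{equation}

\begin{lemma}\label{lem:sens}
The objective in \eqref{eq:f} is jointly convex in $(y,w)$, and $f_x$ is convex. If $x$ and $x'$ differ in one record, then $|f_x-f_{x'}|\le5$ everywhere and $\dinf(\pi_x,\pi_{x'})\le10\eta$.
\end{lemma}

\begin{proof}
For fixed $v$, the function $\Phi_x$ is convex in $(y,w)$. Convexity is preserved by the maximum over $v$, and then by the minimum over the convex set $W_x$.

Suppose the datasets differ in record $j$. Given $w\in W_x$, let $w'$ be $w$ with its $j$-th coordinate set to $0$. The matrix $Q_{w'}$ is the same for both datasets and dominates $Q_w$, so $w'\in W_{x'}$. For all $a$ and $t$ we have $\phi(0,t)=3$, and $\phi(a,t)\ge-1-\frac{\log2}\beta\ge-2$ because $2t+t^2\ge-1$. Hence $\Phi_{x'}(y,w',v)\le\Phi_x(y,w,v)+5$ for all $y$ and $v$. By \eqref{eq:minmax}, $f_{x'}\le f_x+5$, and the reverse inequality follows by symmetry. The unnormalized densities, and therefore also their integrals over $K$, differ by a factor of at most $e^{5\eta}$.
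\end{proof}

\subsection{Exact sampling and bounding the acceptance probability}\label{sec:fast}

\begin{lemma}\label{lem:chi}
Let $\beta\ge8$ and let $\chi$ be as in \eqref{eq:chi}.
\begin{enumerate}
\item If $|1+t|\ge\frac32$, then $\frac{\chi''(t)}{10\beta}\le t\chi'(t)-\chi(t)$.
\item If $|1+t|<\frac32$, then $\frac{\chi''(t)}{10\beta}+|t\chi'(t)-\chi(t)|\le e^{-\beta}$ and $|\chi'(t)|\le e^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=1+t$, $a=\beta(z^2-4)$ and $p=e^a/(1+e^a)$. Then
$$\chi=\tfrac1\beta\log(1+e^a),\qquad\chi'=2pz,\qquad0\le\chi''=2p+4\beta p(1-p)z^2\le p(2+4\beta z^2).$$
If $a\le0$, then $\log(1+e^a)\le e^a\le2p$. If $a>0$, then $\log(1+e^a)=pa-h(p)\le pa+2p$, since $p\ge\frac12$. In both cases
\begin{equation}\label{eq:chibound}
0\le\chi\le p\big((z^2-4)_++\tfrac14\big).
\end{equation}

Suppose $|z|\ge\frac32$. We claim that $2z(z-1)-(z^2-4)_+\ge\frac23z^2$. For $z\le-\frac32$, the left side is at least $z^2$. For $\frac32\le z\le2$, the claim follows from $z-1\ge z/3$. For $z\ge2$, the difference of the two sides is $\frac13(z-3)^2+1$. Since $\frac14\le\frac19z^2$, \eqref{eq:chibound} now gives $t\chi'-\chi\ge\frac12pz^2$. On the other hand, $\chi''\le5\beta pz^2$. This proves the first part.

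Suppose $|z|<\frac32$. Then $p\le e^{-7\beta/4}\le\frac19e^{-\beta}$. Moreover $|\chi'|\le3p$, $|t\chi'|\le\frac{15}2p$, $\chi\le\frac14p$ and $\chi''\le10\beta p$. This proves the second part.
\end{proof}

\begin{lemma}\label{lem:fast}
Suppose $A\preceq(\lambda+2\gamma)I$. Then the acceptance probability in Algorithm \ref{alg:main} is always at most $1$, and the output of the loop has distribution exactly $\pi_x$. Moreover, with probability at least $1-(3n+2d)e^{-\beta}$, a given iteration outputs its point $y$ and this point satisfies $\|y-(s-Qv)\|\le ne^{-\beta}$.
\end{lemma}

\begin{proof}
\emph{Changing variables.}
Here $Q=\Lambda I-A\succeq\gamma I$, so $W_x=[0,1]^n$. The function $\Phi_x$ is continuous, convex in $w$ and concave in $v$, and $W_x$ is compact. By Sion's minimax theorem we may exchange the minimum and the maximum in \eqref{eq:minmax}. Since
$$\min_{a\in[0,1]}\phi(a,t)=-\frac1\beta\log\big(e^{-\beta(2t+t^2)}+e^{-3\beta}\big)=2t+t^2-\chi(t),$$
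we obtain, writing $t_i=\ip v{x_i}$,
$$f_x(y)=\max_v\big\{2\ip v{s-y}-\Psi(v)\big\},\qquad\Psi(v)=v^\top Qv+\sum_i\chi(t_i).$$
The function $\Psi$ is smooth and strongly convex. Therefore $T(v)=s-\frac12\nabla\Psi(v)$ is a diffeomorphism of $\R^d$, and $v$ is the maximizer for $y=T(v)$. This is the point $y$ computed by the algorithm. We have
\begin{align*}
f_x(T(v))&=\ip v{\nabla\Psi(v)}-\Psi(v)=v^\top Qv+\sum_i\big(t_i\chi'(t_i)-\chi(t_i)\big),\\
|\det DT(v)|&=\det\Big(Q+\frac12\sum_i\chi''(t_i)x_ix_i^\top\Big).
\end{align*}
Hence $T(v)$ has law $\pi_x$ exactly when $v$ has density proportional to
\begin{equation}\label{eq:vdensity}
e^{-\eta v^\top Qv}\,J(v)\,\one\{T(v)\in K\}.
\end{equation}

\emph{Bounding $J$ from above.}
For $M\succeq0$ we have $1\le\det(I+M)\le e^{\operatorname{tr}M}$. Also $\frac12x_i^\top Q^{-1}x_i\le\frac1{2\gamma}=\frac\eta{10\beta}$. By Lemma \ref{lem:chi}, for every $v$,
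$$\log J(v)\le\eta\sum_i\Big(\frac{\chi''(t_i)}{10\beta}-\big(t_i\chi'(t_i)-\chi(t_i)\big)\Big)\le ne^{-\beta}.$$
So the acceptance probability is at most $1$. The proposal has density proportional to $e^{-\eta v^\top Qv}$, and therefore an accepted $v$ has density proportional to \eqref{eq:vdensity}.

\emph{Bounding $J$ from below.}
Under the proposal, $t_i$ is a centered Gaussian with variance at most $\frac1{2\eta\gamma}=\frac1{10\beta}$. Thus $\PP(|t_i|\ge\frac12)\le2e^{-5\beta/4}\le e^{-\beta}$. Each coordinate of $Qv$ has variance at most $\frac\Lambda{2\eta}$, so it exceeds $\sqrt{\beta\Lambda/\eta}$ in absolute value with probability at most $2e^{-\beta}$.

Suppose none of these $n+d$ events occurs. The second part of Lemma \ref{lem:chi} gives $\log J(v)\ge-ne^{-\beta}$ and $\|T(v)-(s-Qv)\|\le ne^{-\beta}\le1$. As $\|s\|\le n$, it follows that $T(v)\in K$. The point is then rejected with probability at most $2ne^{-\beta}$. A union bound completes the proof.
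\end{proof}

\subsection{Bounding the infinity-distance error on the remaining datasets}\label{sec:slow}

We use the following result of \cite{NR17}, in the form in which it is applied in \cite{MV22}. Let $F$ be convex and $L_0$-Lipschitz on a polytope in $\R^d$ that has $m$ facets and lies in a ball of radius $R_0$. Start the Dikin walk from a distribution whose density with respect to $\pi\propto e^{-F}$ is at most $M_0$. Then after $\mathrm{poly}(m,d,L_0R_0)\log(M_0/\zeta)$ steps it is within TV distance $\zeta$ of $\pi$. Each step takes $\mathrm{poly}(m,d)$ operations and uses $F$ only in a Metropolis filter.

\begin{lemma}\label{lem:slow}
Suppose $\lambda\le n$. For every dataset $x$, one can sample from a distribution $\nu$ with $\dinf(\nu,\pi_x)\le\eta$ in at most $(2nd\beta/\eps)^{C_1}$ operations, where $C_1$ does not depend on $C_0$.
\end{lemma}

\begin{proof}
In this proof, ``polynomial'' means polynomial in $n,d,\beta,1/\eps$. Since $\lambda\le n$, the half-side $\ell$ of $K$ is polynomial. For $w\in W_x$ and $y\in K$, the gradient in $y$ of the objective in \eqref{eq:f} has norm at most $2(\ell\sqrt d+n)/\gamma$. So $F=\eta f_x$ is convex and $L_0$-Lipschitz on $K$, with $L_0=\ell\sqrt d+n$.

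\emph{Evaluating $F$.}
The set $W_x$ lies between $[0,\frac1n]^n$ and $[0,1]^n$. It has a polynomial-time separation oracle, because symmetric Gaussian elimination either confirms that $Q_w-\gamma I\succeq0$ or finds a vector on which this quadratic form is negative. The objective in \eqref{eq:f} is convex in $w$, polynomially bounded on $W_x$, and has an explicit gradient in the interior. Hence the ellipsoid method \cite{GLS93} computes $F(y)$ to any additive error $\zeta'$ in a number of operations that is a polynomial times $\log(1/\zeta')$.

\emph{Sampling in TV distance.}
Start the Dikin walk from the uniform distribution on $K$, for which $M_0=e^{2L_0\ell\sqrt d}$. An error of $\zeta'$ in the values of $F$ changes each acceptance probability by $O(\zeta')$. Taking $\zeta'$ to be a small multiple of $\zeta$ divided by the number of steps, we get a sample within TV distance $2\zeta$ of $\pi_x$. The cost is polynomial whenever $\log(1/\zeta)$ is.

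\emph{Converting to infinity-distance.}
On a cube this step is elementary (compare \cite{BST14,MV22}). Split $K$ into $M^d$ congruent cubes of diameter at most $\eta/(2L_0)$, with $M$ polynomial, and output a uniform point of the cell that contains the sample. Every cell has $\pi_x$-mass at least $p_0=M^{-d}/M_0$, and $\log(1/p_0)$ is polynomial. With $\zeta=\eta p_0/8$, each cell is chosen with probability within a factor $e^{\eta/2}$ of its $\pi_x$-mass. The density of $\pi_x$ varies by a factor of at most $e^{\eta/2}$ within a cell. Hence $\dinf(\nu,\pi_x)\le\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Our estimators work in rounds. A round takes a fresh block of records and maps them to $m$ vectors in some $\R^D$, by a rule that depends on the outputs of earlier rounds. Each record affects only one vector. Vectors of norm above a threshold $B$ are replaced by $0$, and Algorithm \ref{alg:main} is called. If it returns $\perp$, or a matrix that we need to be positive definite is not, we stop with a default answer.

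Since the blocks are disjoint, such an estimator is $\eps$-DP on all datasets. We always have $m\ge D$, so a round costs $O(mD^{\omega-1})$ expected operations on every input, besides the cost of forming the vectors. This gives the stated running times, with $D=d$ in (a) and (b), and $D\le d^2$ in (c). It remains to prove accuracy. There are at most $n$ rounds, and we give each a failure probability of $\delta/n$.

\begin{lemma}[One round]\label{lem:round}
Let $\tau\in(0,1]$, $\rho\ge0$ and $b\ge1$. Let $Z$ be a random vector in $\R^D$ with $\|Z\|\le b\sqrt D$ and $(1-\rho)I\preceq\E ZZ^\top\preceq I$. Put $L=\log\frac{2mD}{\eps\delta}$. If
$$m\ge C_2b^2DL\Big(\frac1{\tau^2}+\frac{\rho+\tau}{\tau^2\eps}\Big),$$
then one call to Algorithm \ref{alg:main} on $m$ independent copies of $Z$ estimates $\E Z$ to within $\tau$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $B=b\sqrt D$. By the matrix Bernstein inequality \cite{Tro15}, applied to the matrices $Z_iZ_i^\top$ and to the vectors $Z_i$, with probability at least $1-\delta/2$ we have
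$$\|A-m\E ZZ^\top\|\le C\big(\sqrt{mB^2L}+B^2L\big)\le\tau m,\qquad
\|s-m\E Z\|\le C\big(\sqrt{mDL}+BL\big)\le\frac{\tau m}3 .$$
Apply Theorem \ref{thm:mech} with $\lambda=(1+\tau)m$ and failure probability $\delta/4$. Then $0\preceq\lambda I-A\preceq(\rho+2\tau)mI$. Since $m\ge C_2B^2L/(\tau\eps)$, we also have $\sigma^2\le\tau m/\eps$. So the covariance of $g$ is at most $C(\rho+\tau)\frac m\eps I$, and with probability at least $1-\delta/4$,
$$\|g\|^2\le CDL(\rho+\tau)m/\eps\le(\tau m/3)^2 .$$
Finally $\delta B\le\tau m/3$. Hence $y/m$ is within $\tau$ of $\E Z$.
\end{proof}

\begin{lemma}[Coarse and fine rounds]\label{lem:steps}
Let $Z$ be a random vector in $\R^D$, and let $r>0$ be known. With probability at least $1-\delta$, one round achieves the following.
\begin{enumerate}
\item (Coarse.) If $\E ZZ^\top\preceq4r^2I$, it estimates $\E Z$ to within $r/2$ from $\tO(D/\eps)$ copies of $Z$.
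\item (Fine.) Suppose that $r\le1$, that $\|\E ZZ^\top-I\|\le3r$, and that the coordinates of $Z$ are polynomials of degree at most $2$ in a Gaussian vector. Then it estimates $\E Z$ to within $r/8$ from $\tO(\frac D{r^2}+\frac D{r\eps})$ copies of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $U=Z/(2r)$. The event $\mathcal E=\{\|U\|>8\sqrt D\}$ has probability at most $\frac1{64}$. By Cauchy--Schwarz, $|\E\ip{U}{e}\one_{\mathcal E}|\le\frac18$ for every unit vector $e$, so truncation at $8\sqrt D$ moves the mean of $U$ by at most $\frac18$. Apply Lemma \ref{lem:round} to the truncated vector with $b=8$, $\rho=1$ and $\tau=\frac18$.

For the second part, let $U=Z/\sqrt{1+3r}$, so that $(1-6r)I\preceq\E UU^\top\preceq I$. By Gaussian hypercontractivity and Minkowski's inequality, $(\E\|U\|^p)^{1/p}\le p\sqrt D$ for all $p\ge2$. Hence, for $b=C\log(2D/r)$,
$$\E\big[\|U\|^2\,\one\{\|U\|>b\sqrt D\}\big]\le(r/100)^2 .$$
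Truncation at $b\sqrt D$ therefore changes both the mean and the second moment of $U$ by at most $r/100$ in norm, and it can only decrease the second moment. Apply Lemma \ref{lem:round} with $\rho=7r$ and $\tau=r/100$. The resulting error for $\E Z$ is at most $2\cdot\frac{r}{50}\le\frac r8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ denote a sample.

\emph{Part (a).}
Suppose we know $c$ with $\|c-\mu\|\le r$, where $r\ge1$. Then $Z=X-c$ satisfies $\E ZZ^\top\preceq(1+r^2)I\preceq4r^2I$, so a coarse round halves $r$. Starting from $c=0$, we reach $\|c-\mu\|\le1$ with $\tO(d\log R/\eps)$ samples.

Now let $j=\lceil\alpha^{-2}\rceil$. The sum of $j$ samples divided by $\sqrt j$ has covariance at most $I$ and mean $\sqrt j\mu$, which we know to within $\sqrt j$. After $O(\log j)$ coarse rounds on such sums, we know $\sqrt j\mu$ to within $1$, and hence $\mu$ to within $\alpha$. This uses $\tO(jd/\eps)$ samples.

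\emph{Part (b).}
For use in (c), we allow any covariance with $\|\Sigma-I\|\le\alpha$. Applying (a) to $X/\sqrt2$ with constant accuracy gives $c$ with $\|c-\mu\|\le1$. Suppose $\|c-\mu\|\le r$ with $\alpha\le r\le1$. Then $Z=X-c$ satisfies $\|\E ZZ^\top-I\|\le\alpha+r^2\le3r$, so a fine round divides $r$ by $8$. We stop once $r\le\alpha$. The fine rounds use $\tO(\frac d{\alpha^2}+\frac d{\alpha\eps})$ samples in total.

\emph{Part (c).}
Disjoint pairs of samples give independent vectors $(X-X')/\sqrt2\sim N(0,\Sigma)$. We maintain a positive definite matrix $M$ with Cholesky factorization $M=\Gamma\Gamma^\top$. We work with the whitened vectors $Y=\Gamma^{-1}(X-X')/\sqrt2$, whose covariance is $S=\Gamma^{-1}\Sigma\Gamma^{-\top}$. Regard symmetric matrices with the Frobenius norm as $\R^D$, where $D=d(d+1)/2$. For symmetric $H$,
\begin{equation}\label{eq:var}
\operatorname{Var}\ip{H}{YY^\top/\sqrt2}=\|S^{1/2}HS^{1/2}\|_F^2 .
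\end{equation}

We first precondition. Start from $M=\kappa I$. If $\Sigma\preceq M$, then $S\preceq I$. By \eqref{eq:var}, the vector $YY^\top/\sqrt2$ has covariance at most the identity, and its mean has norm at most $\sqrt d$. Part (a) then gives $\hat S$ with $\|\hat S-S\|_F\le\frac1{20}$ from $\tO(d^2/\eps)$ samples. The update $M'=\Gamma(\hat S+\frac1{20}I)\Gamma^\top$ satisfies
$$\Sigma\preceq M'\preceq\Sigma+\tfrac1{10}M .$$
After $\lceil\log_{10}\kappa\rceil$ updates we have $M\preceq\frac{10}9\Sigma+I\preceq3\Sigma$, so $S\succeq\frac13I$. Estimate $S$ once more in the same way, and now update to $M'=\Gamma\hat S\Gamma^\top$. For an update of this form, the new whitened covariance $S'$ satisfies
\begin{equation}\label{eq:white}
\|S'-I\|_F=\|\hat S^{-1/2}(S-\hat S)\hat S^{-1/2}\|_F\le\|\hat S^{-1}\|\,\|S-\hat S\|_F .
\end{equation}
Since $\hat S\succeq\frac14I$, we get $\|S'-I\|_F\le\frac14$.

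We next refine. Suppose $\|S-I\|_F\le r\le\frac14$, and let $Z=(YY^\top-I)/\sqrt2$. By \eqref{eq:var}, the covariance of $Z$ has its eigenvalues in $[(1-r)^2,(1+r)^2]$. Also $\|\E Z\|_F^2\le r^2/2$. So the second moment of $Z$ is within $3r$ of the identity, and a fine round gives $\hat S$ with $\|\hat S-S\|_F\le r/4$. Then $\hat S\succeq\frac12I$, and by \eqref{eq:white} the update $M'=\Gamma\hat S\Gamma^\top$ halves $r$. We reach $\|S-I\|_F\le\alpha$ with $\tO(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\eps})$ samples.

Finally $M\succeq\frac12\Sigma\succeq\frac12I$, so $\|\Gamma^{-1}\mu\|\le2R$. Part (b), applied to $\Gamma^{-1}X$, gives $\hat\mu$ with $\|\Gamma^{-1}(\hat\mu-\mu)\|\le\alpha$. The Kullback--Leibler divergence of $N(\mu,\Sigma)$ from $N(\hat\mu,M)$ is
$$\tfrac12\big(\operatorname{tr}S-d-\log\det S+\|\Gamma^{-1}(\hat\mu-\mu)\|^2\big)\le\alpha^2 ,$$
because $a-\log(1+a)\le a^2$ for $|a|\le\frac14$. By Pinsker's inequality the TV distance is at most $\alpha$.
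\end{proof}

\section{Proofs of applications to differentially private optimization}

Both algorithms work in rounds as in Section \ref{sec:mainproof}, so privacy and the running time follow as they did there. We prove accuracy.

\subsection{Proof of Corollary \ref{cor:reg}}

\begin{proof}
Suppose we know $c$ with $\|\theta-c\|\le r$. Put $u=\theta-c$, and let $Z=(Y-\ip cX)X$ be the negative gradient at $c$ of the loss $\frac12(Y-\ip cX)^2$. Then
$$\E Z=u,\qquad\E ZZ^\top=(1+\|u\|^2)I+2uu^\top ,$$
so the eigenvalues of the second moment lie in $[1,1+3r^2]$. While $r\ge1$, a coarse round of Lemma \ref{lem:steps} applies. Once $r\le1$, a fine round applies. In either case, adding the estimate of $u$ to $c$ at least halves $r$. Summing the sample sizes from $r=R$ down to $r=\alpha$ gives the claim.
\end{proof}

\subsection{Proof of Corollary \ref{cor:pca}}

We use the following special case of the analysis of the noisy power method.

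\begin{lemma}[Corollary 1.1 in \cite{HP14}]\label{lem:power}
There is an absolute constant $c>0$ for which the following holds, for every $\alpha<\frac12$. Let $V_0$ be an orthonormal basis of a uniformly random $2k$-dimensional subspace of $\R^d$, and let $V_t$ be an orthonormal basis of the column space of $\Sigma V_{t-1}+E_t$. Suppose that
$$\|E_t\|\le c\alpha\Delta\qquad\text{and}\qquad\|U^\top E_t\|\le c\Delta\sqrt{k/d}\qquad\text{for all }t .$$
Then, except with probability $0.01+e^{-\Omega(d)}$, we have $\|(I-V_TV_T^\top)U\|\le\alpha$ after $T=O(\Delta^{-1}\log(d/\alpha))$ steps.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor:pca}]
Let $L=\log\frac{nd}{\alpha\eps}$. In each step we estimate $\Sigma V$, for the current basis $V$, as the mean of $Z=XX^\top V\in\R^{d\times2k}$ over $m$ fresh records. Every statement below holds with probability at least $1-\frac1{1000n}$, so we may take a union bound over the steps.

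Since $\|Z\|_F=\|X\|\,\|V^\top X\|$, no record is truncated if we set $B^2=C(d+L)(k+L)$. For any $H\in\R^{d\times2k}$,
$$\E\ip HZ^2=\E(X^\top HV^\top X)^2\le\ip{H}{\Sigma V}^2+2\|HV^\top\|_F^2\le(2k+2)\|H\|_F^2 .$$
Suppose $m\ge B^2L/\eps$. The matrix Bernstein inequality, applied to the truncated vectors, gives $A\preceq\lambda I$ with $\lambda=Cmk$. By Theorem \ref{thm:mech} with $\delta=\frac1{1000n}$, the error of $y/m$ is a sum of three terms:
\begin{enumerate}
\item the sampling error $(\hat\Sigma-\Sigma)V$, where $\hat\Sigma$ is the empirical second moment of the block;
\item a Gaussian matrix whose covariance, as a vector in $\R^{2dk}$, is at most $\frac{Ck}{\eps m}I$;
\item a matrix of Frobenius norm at most $B/m\le1/\sqrt m$.
\end{enumerate}
For fixed unit vectors $a$ and $b$, the bilinear form $a^\top(\cdot)b$ of the first term is an average of $m$ independent centered variables with subexponential norm $O(1)$. That of the second term is a Gaussian of variance at most $Ck/(\eps m)$. A union bound over nets of the unit spheres therefore gives
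$$\|E_t\|\le C\sqrt{\frac{k(d+L)}{\eps m}},\qquad\|U^\top E_t\|\le C\sqrt{\frac{k(k+L)}{\eps m}} .$$
The hypotheses of Lemma \ref{lem:power} thus hold for some $m=\tO(\frac{dk}{\alpha^2\Delta^2\eps})$. We output $P=V_TV_T^\top$, and the total number of records is $Tm$.
\end{proof}

\section{Conclusion, limitations, and future work}

For the basic high-dimensional estimation problems, the optimal sample complexity under pure differential privacy can be reached in matrix multiplication time. Semidefinite programs and Markov chains are needed only on an event so rare that they do not affect the expected cost. The reason is that a Gaussian mechanism whose covariance decreases with the second moment of the data differs only slightly from a pure private mechanism, and this difference can be sampled exactly.

Our results have several limitations. The estimators of \cite{HKM22,HKMN23} depend additively on $\log\frac1\delta$ and tolerate corrupted samples, while ours may return $\perp$ on corrupted data. We work with exact real arithmetic, and the privacy guarantee covers the output but not the running time. Theorem \ref{thm:lower} concerns matrix-vector products, and does not rule out a nearly linear-time algorithm that uses the data in another way. Finally, Theorem \ref{thm:main}(c) multiplies matrices of dimension $\Theta(d^2)$. It remains open whether a Gaussian can be learned under pure privacy from $n=\tO(d^2)$ samples in $\tO(nd^{\omega-1})$ operations.

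\end{document}
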